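\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dist}{dist}

\title{A Topological Dichotomy for Infinite-Domain\\ Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution spaces of a constraint satisfaction problem (CSP) on a finite domain, with constants and projections, either realize all finite homotopy types or have only contractible components. This dichotomy, found by Schnider and Weber for boolean CSPs and by Meyer in general, coincides with the dichotomy in computational complexity. We determine its counterpart for the entire class of infinite-domain CSPs in the Bodirsky--Pinsker conjecture. A core template in this class is topologically universal if and only if it lies on the $\NP$-hard side of the conjectured borderline. On the other side, contractibility fails, even for problems solvable in polynomial time. We find exactly what replaces it: over homogeneous structures of arity $k$, the components that occur are precisely the connected H-spaces whose homotopy groups are finite and vanish in all dimensions $d\geq k$. In particular, one non-zero rational homology class of positive dimension in one solution space implies both universality and $\NP$-hardness.
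\end{abstract}

\section{Introduction}

How much does the shape of the set of solutions of a problem reveal about the difficulty of solving it? For geometric problems, this question goes back to Mn\"ev's universality theorem~\cite{mnev}. Schnider and Weber~\cite{SW} brought it to discrete problems by attaching a cubical complex to the satisfying assignments of a boolean formula. They proved that the projected solution spaces of a boolean CSP realize all compact semi-algebraic sets exactly in the cases that Schaefer's theorem declares $\NP$-complete. They asked whether universality and hardness agree on larger classes of problems, and their list of candidates includes CSPs on infinite domains, such as the propositional logic of graphs~\cite{graphsat}.

Finite domains are by now well understood. Meyer~\cite{meyer} proved that a finite template with constants is either universal or has only solution spaces with contractible components, and that the dividing line is the one of Bulatov and Zhuk~\cite{bulatov,zhuk}. Meyer and Opr\v{s}al~\cite{MO} gave another proof of contractibility, building on Larose and Z\'adori~\cite{LZ}, and derived the Hell--Ne\v{s}et\v{r}il theorem from it.

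Many natural CSPs, for example in temporal reasoning and phylogenetics, need an infinite domain. The standard framework for them is the class of \emph{reducts of finitely bounded homogeneous structures}. Every template in this class can be replaced by an $\omega$-categorical \emph{core} with the same CSP~\cite{book}, and the following alternative holds for cores. All terms are defined below.

\begin{theorem}[Bodirsky and Pinsker~\cite{birkhoff}, Barto and Pinsker~\cite{BP}]\label{thm:BP}
For every $\omega$-categorical core $\B$, exactly one of the following holds.
\begin{enumerate}
\item $\B$ pp-interprets the template of 3-SAT with constants. Then $\CSP(\B)$ is $\NP$-hard.
\item $\B$ has a \emph{pseudo-Siggers polymorphism}, i.e., a polymorphism $s$ that satisfies
\[\alpha s(x,y,x,z,y,z)=\beta s(y,x,z,x,z,y)\]
for some endomorphisms $\alpha,\beta$. Then for no finite $C\subseteq B$ is there a continuous clone homomorphism from $\Pol(\B,C)$ to the clone of projections.
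\end{enumerate}
\end{theorem}

We call $\B$ \emph{tame} in the second case. The \emph{Bodirsky--Pinsker conjecture} asserts that a reduct of a finitely bounded homogeneous structure has a polynomial-time CSP whenever its core is tame~\cite{BP}.

The finite case suggests that the solution spaces of a tame core should have contractible components. This is false, and the reason is easy to describe. Label the edges of a generic bipartite graph by $\Z_2$, subject to the rule that every $4$-cycle sums to zero. Finding such a labelling is linear algebra. But the labels also define a non-trivial double cover of the space of edges, so this space has a hole. In this paper we determine exactly which holes are compatible with tameness.

\subsection{Preliminaries and Results}

All structures are countable and have a finite relational signature. We refer to~\cite{book} for background on CSPs, and to~\cite{hatcher,GJ} for homotopy theory.

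A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, and $\CSP(\B)$ is the problem of deciding pp-sentences in $\B$. A \emph{pp-interpretation} of a structure in $\B$ is a partial surjection from some $B^n$ onto it, such that the preimages of its domain, of equality and of its relations are pp-definable. A \emph{polymorphism} is a homomorphism $\B^n\to\B$. We write $\Pol(\B,C)$ for the clone of polymorphisms with $f(c,\ldots,c)=c$ for all $c\in C$, with the topology of pointwise convergence. Its members preserve all relations that are pp-definable with constants from $C$.

A structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $n$-tuples for each $n$. It is a (model-complete) \emph{core} if every endomorphism agrees with some automorphism on every finite set. It is \emph{homogeneous} if isomorphisms between finite substructures extend to automorphisms, and \emph{finitely bounded} if its finite substructures are described by finitely many forbidden ones. A \emph{reduct} is a structure on the same domain whose relations are first-order definable. The core of an $\omega$-categorical structure is the unique $\omega$-categorical core homomorphically equivalent to it.

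The induced cubical complex of~\cite{SW} extends to arbitrary domains in the manner of Lov\'asz's Hom complex. Let $\Delta(A)$ be the simplex with vertex set $A$.

\begin{definition}[Solution space]
For $R\subseteq B^r$, the \emph{induced complex} $I(R)$ is the cell complex with cells $\Delta(A_1)\times\dots\times\Delta(A_r)$, for all non-empty finite sets $A_i$ with $A_1\times\dots\times A_r\subseteq R$. A \emph{solution space} of $\B$ is a space $I(\Sat(\Phi))$, where $\Sat(\Phi)$ is the relation defined by a pp-formula $\Phi$ with constants from $B$.
\end{definition}

The existential quantifiers of $\Phi$ play the role of the projections in~\cite{SW}. Since solution spaces are typically infinite-dimensional, we compare them up to homotopy equivalence.

\begin{definition}[Universality]
$\B$ is \emph{universal} if every compact semi-algebraic set is homotopy equivalent to a solution space of $\B$.
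\end{definition}

We only use the following consequence of homogeneity.

\begin{definition}[$k$-determined structure]
$\B$ is \emph{$k$-determined} if there is a colouring $\chi$ of $B^k$ with finitely many colours, such that any $s,t\in B^n$ with $\chi(s_{i_1},\ldots,s_{i_k})=\chi(t_{i_1},\ldots,t_{i_k})$ for all $i_1,\ldots,i_k\in[n]$ lie in the same orbit of the automorphism group.
\end{definition}

Such structures are $\omega$-categorical, and finite structures are $1$-determined.

\begin{fact}\label{fact:core}
Let $k\geq2$, and let $\A$ be a reduct of a homogeneous structure $\mathbb H$ whose relations have arity at most $k$. Then the core $\B$ of $\A$ is $k$-determined.
\end{fact}
\begin{proof}
Take homomorphisms $g\colon\B\to\A$ and $h\colon\A\to\B$, and colour $b\in B^k$ by the orbit of $g(b)$ in $\mathbb H$. If $s$ and $t$ have the same colours, then $\alpha g(s)=g(t)$ for an automorphism $\alpha$ of $\mathbb H$. The endomorphisms $h\alpha g$ and $hg$ of $\B$ preserve orbits, and $h\alpha g(s)=hg(t)$.
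\end{proof}

Recall that an \emph{H-space} is a space with a continuous multiplication that has a unit up to homotopy. Our first result is the dichotomy.

\begin{theorem}\label{thm:main}
Let $\B$ be a $k$-determined core.
\begin{enumerate}
\item If $\B$ is not tame, then it is universal.
\item If $\B$ is tame, then every component $X$ of every solution space is an H-space, the group $\pi_d(X)$ is finite for $1\leq d<k$, and $\pi_d(X)=0$ for $d\geq k$. Moreover, $H_d(X;\Q)=0$ for all $d\geq1$, so $\B$ is not universal.
\end{enumerate}
\end{theorem}

For $k=1$ this is the finite-domain theorem of~\cite{meyer}. Our second result shows that for $k\geq2$ there are no further restrictions, not even for polynomial-time problems.

\begin{theorem}\label{thm:real}
Let $k\geq2$, and let $P$ be a connected CW complex that is an H-space, has finite homotopy groups, and has $\pi_d(P)=0$ for $d\geq k$. Then there is a finitely bounded homogeneous structure $\B$ with relations of arity at most $k$, such that $\B$ is a tame core, $\CSP(\B)$ is solvable in polynomial time, and $I(E)\simeq P$ for a binary relation $E$ of $\B$.
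\end{theorem}

For example, $\mathbb{RP}^\infty$ occurs for $k=2$. For a non-trivial finite abelian group $A$, the Eilenberg--MacLane space $K(A,d)$ occurs on the tame side if and only if $k\geq d+1$.

By Theorem~\ref{thm:main} and Fact~\ref{fact:core}, the Bodirsky--Pinsker conjecture becomes a statement of the kind that Schnider and Weber asked for.

\begin{corollary}
The Bodirsky--Pinsker conjecture is equivalent to the following assertion about the core $\B$ of a reduct of a finitely bounded homogeneous structure: if no solution space of $\B$ has rational homology in positive dimension, then $\CSP(\B)$ is in $\mathsf P$.
\end{corollary}

The conjecture is known for many classes, including temporal CSPs~\cite{temporal} and the propositional logic of graphs~\cite{graphsat}; see~\cite{book}. In all of them, assuming $\mathsf P\neq\NP$, a CSP is therefore $\NP$-complete if and only if its core is universal.

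We also obtain two lower bounds from a single solution space. The first one does not require knowing the core.

\begin{corollary}\label{cor:lower}
\begin{enumerate}
\item Let $\A$ be a reduct of a homogeneous structure. If some solution space of $\A$ has non-zero rational homology in positive dimension, then some expansion of $\A$ by finitely many constants has an $\NP$-hard CSP.
\item Let $X$ be a non-contractible component of a solution space of a tame $k$-determined core $\B$. Then $\B$ pp-interprets, with constants, a non-trivial finite abelian group, namely any non-zero $\pi_d(X)$.
\end{enumerate}
\end{corollary}

\subsection{Discussion}

\paragraph{Torsion and linear equations.}
On finite domains, every hole is a sign of $\NP$-hardness. On infinite domains, the coefficients matter. A rational hole still forces $\NP$-hardness, whereas a torsion hole only forces the ability to simulate linear equations. Topology thus sees a level of complexity that is invisible in the finite-domain dichotomy.

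\paragraph{The role of bounded arity.}
Theorem~\ref{thm:main} fails for general $\omega$-categorical cores. The atomless Boolean algebra, expanded by $\neq$, is a tame core~\cite{equations}. Consider its formula $(x\sqcup y\sqcup z=1)\wedge(x\sqcap y\sqcap z=0)$. Any ultrafilter retracts the solution space onto the space of $\{0,1\}$-valued solutions, which is a circle.

\paragraph{Future Work.}
We do not prove the Bodirsky--Pinsker conjecture, and Theorem~\ref{thm:main} provides no algorithm. It does show that on the side where an algorithm is sought, the homotopy type of every component is described by finite data. It would be interesting to exploit this. One can also ask whether an arbitrary $\omega$-categorical core with a rational hole must have an $\NP$-hard CSP.

\subsection{Proof Techniques and Paper Overview}

Universality is the easy direction. In Section~\ref{sec:univ} we reduce it to the boolean case, as Meyer does for finite domains.

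Section~\ref{sec:absence} treats tame cores. As in Taylor's work~\cite{taylor} and in~\cite{LZ,meyer,MO}, polymorphisms act on homotopy groups. The finite-domain proofs then use idempotent operations on a finite complex. Here the complex is infinite, and the pseudo-Siggers identity only holds up to endomorphisms, which may move the class under study. We overcome this in three steps.

First, we show that spheres of bounded size represent only finitely many classes. The key is that sets of subset sums of such classes have bounded size, so that a maximal one is a finite subalgebra. The size bound adapts the number-on-the-forehead argument of Chandra, Furst and Lipton~\cite{CFL}, and was suggested by Macpherson's theorem that finitely homogeneous structures interpret no infinite group~\cite{macpherson}. On finite subalgebras we can use cyclic operations, as in~\cite{meyer}. Second, a filling argument shows that all homotopy groups are finite. Third, we show that no finite colouring of $k$-tuples can detect a homotopy class of dimension $d\geq k$. For this we build a group word in maps between $d$-spheres that has degree one but cancels on every set of $k$ vertices, and turn it into two actual spheres with an idempotent ultrafilter.

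In Section~\ref{sec:real} we prove Theorem~\ref{thm:real} by a Fra\"iss\'e construction, in which amalgamation holds for a homotopical reason.

\section{Topological Universality}\label{sec:univ}

We first replace $I(R)$ by a simplicial complex. Let $K(R)$ have vertex set $R$, where a finite set $\sigma$ is a simplex if the product of its $r$ coordinate projections is contained in $R$. Then
\[K(R)\simeq I(R).\]
Indeed, view points of simplices as probability measures. Taking marginals maps $K(R)$ to $I(R)$, and taking product measures maps $I(R)$ to $K(R)$. One composite is the identity, and the other is joined to the identity by the straight-line homotopy.

\begin{lemma}
An $\omega$-categorical core $\B$ that is not tame is universal.
\end{lemma}
\begin{proof}
Every boolean relation is pp-definable from 3-clauses. So by Theorem~\ref{thm:BP}, there are $D\subseteq B^n$ and a surjection $h\colon D\to\{0,1\}$ such that the preimage of every boolean relation is pp-definable with constants. Choose $n$ minimal, and suppose that $n\geq2$. If $h$ depends only on the first coordinate, we can project the others away. Otherwise, $h$ takes both values on tuples with the same first coordinate $a$, and we can fix that coordinate to the constant $a$. Hence $n=1$.

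Every compact semi-algebraic set is homeomorphic to $I(V)$ for some $V\subseteq\{0,1\}^r$~\cite[Lemma~2.1]{SW}. Let $R=h^{-1}(V)\subseteq D^r$. A finite set $\sigma\subseteq R$ is a simplex of $K(R)$ if and only if $h(\sigma)$ is a simplex of $K(V)$. Thus $h$ and any section $\iota\colon\{0,1\}\to D$ induce simplicial maps between $K(R)$ and $K(V)$. We have $h\iota=\mathrm{id}$. Also $\iota h\simeq\mathrm{id}$, because $\sigma\cup\iota h(\sigma)$ is a simplex whenever $\sigma$ is. Therefore $I(R)\simeq I(V)$.
\end{proof}

\section{Absence of Topological Universality}\label{sec:absence}

Throughout this section, $\B$ is a tame $k$-determined core, $R=\Sat(\Phi)$, and $X$ is the component of a vertex $x_0$ in $K(R)$. Let $C_0$ consist of the constants of $\Phi$ and the coordinates of $x_0$. The group $G$ of automorphisms fixing $C_0$ pointwise acts on $(X,x_0)$.

Colour a $k$-tuple of vertices of $X$ by the list of $\chi$-values of all $k$-tuples drawn from their coordinates and from $C_0$. There are finitely many colours, and
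\begin{equation}\label{eq:det}
\text{two tuples of vertices with the same colours on all $k$-subtuples lie in the same $G$-orbit.}
\end{equation}
In particular, $G$ has finitely many orbits on $n$-tuples of vertices for each $n$. We regard a simplicial map from a finite complex to $X$ as a tuple of vertices.

Let $X^n$ be the complex on $V(X)^n$ whose simplices are the sets that project to simplices in all $n$ factors. By the argument with marginals, it is homotopy equivalent to the topological product. Every $n$-ary $f\in\Pol(\B,C_0)$, applied coordinatewise, maps $n$ product subsets of $R$ onto a product subset of $R$. It therefore gives a based simplicial map $X^n\to X$, and group homomorphisms
\[f_*\colon\pi_d^n\to\pi_d,\qquad\text{where }\pi_d:=\pi_d(X,x_0)\text{ and }d\geq1.\]
We write $\pi_d$ additively, although we do not yet know that $\pi_1$ is abelian.

For a based triangulated $d$-sphere $T$, let $Z_T\subseteq\pi_d$ be the set of classes of based simplicial maps $T\to X$. Since $f_*([g_1],\ldots,[g_n])=[f(g_1,\ldots,g_n)]$, the set $Z_T$ is closed under all $f_*$, and $f\mapsto f_*$ respects composition. By simplicial approximation, every finite subset of $\pi_d$ lies in some $Z_T$.

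\subsection{Spheres of Bounded Size}

A \emph{cube} is a subset of $Z_T$ of the form $\{a_S\mid S\subseteq[n]\}$, where $a_1,\ldots,a_n$ commute pairwise and $a_S:=\sum_{i\in S}a_i$. The generators $a_i$ need not be distinct.

\begin{lemma}\label{lem:cube}
For every $T$ there is a number $N$ such that every cube in $Z_T$ has at most $N$ elements.
\end{lemma}
\begin{proof}
Let $M$ be the number of $G$-orbits on $Z_T^2$. If $(a,ia)$ and $(a,ja)$ lie in the same orbit, then $ia=ja$. So each $a\in Z_T$ has at most $M$ distinct multiples in $Z_T$, and a cube with $m$ distinct generators has at most $M^m$ elements.

Suppose that cubes can be arbitrarily large. Then they can have arbitrarily many distinct generators. Choosing among these greedily, we find for every $n$ a cube with generators $a_1,\ldots,a_n$ such that $a_W\neq0$ for all non-empty $W\subseteq[n]$. Fix a representative $g_S\colon T\to X$ of each $a_S$.

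A word in $[k+1]^n$ describes a partition $(S_1,\ldots,S_{k+1})$ of $[n]$. Colour the word by the list of colours of all $k$-subtuples of the concatenation $(g_{[n]},g_{S_1},\ldots,g_{S_{k+1}})$. The number of such lists does not depend on $n$. For large $n$, the Hales--Jewett theorem~\cite{HJ} gives a partition $(S_1,\ldots,S_{k+1},W)$ of $[n]$ with $W\neq\emptyset$, such that the tuples
\[t_j=(g_{[n]},g_{S_1},\ldots,g_{S_j\cup W},\ldots,g_{S_{k+1}}),\qquad j\in[k+1],\]
all have the same colours. Let $t=(g_{[n]},g_{S_1},\ldots,g_{S_{k+1}})$. Every $k$-subtuple of $t$ misses some block $g_{S_j}$. It equals the corresponding subtuple of $t_j$, and so it has the same colour as the corresponding subtuple of $t_1$. By~\eqref{eq:det}, $t$ and $t_1$ lie in the same $G$-orbit. But the classes of the last $k+1$ blocks add up to the class of the first block in $t_1$, and they do not in $t$, since $a_W\neq0$.
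\end{proof}

A finite set $C\supseteq C_0$ \emph{pins} a finite set $Q\subseteq\pi_d$ if it contains all coordinates of all vertices of some simplicial representative of each $q\in Q$. Then $f_*(q,\ldots,q)=q$ for all $f\in\Pol(\B,C)$ and $q\in Q$. The next lemma is the only place where we use tameness.

\begin{lemma}\label{lem:cyclic}
Let $Q_1,\ldots,Q_m$ be finite subsets of homotopy groups of $X$, each containing $0$, pinned by $C$ and closed under $\Pol(\B,C)$. For every sufficiently large prime $p$, there is a $p$-ary $c\in\Pol(\B,C)$ with the following property. For all $j$ and $q\in Q_j$, the element $\rho(q):=c_*(0,\ldots,0,q,0,\ldots,0)$ does not depend on the position of $q$, and $p\rho(q)=q$.
\end{lemma}
\begin{proof}
The action on $Q=Q_1\times\dots\times Q_m$ is a clone homomorphism from $\Pol(\B,C)$ onto an idempotent clone on a finite set. It is continuous, because the action of $f$ only depends on the values of $f$ on tuples over $C$. By Theorem~\ref{thm:BP}, the image has no clone homomorphism to the projections, so it contains a Taylor operation~\cite{taylor}. By the theorem of Barto and Kozik~\cite{cyclic}, it then contains, for every prime $p>|Q|$, a $p$-ary operation $c_*$ that is invariant under cyclic shifts of its arguments. This gives the first claim. As $c_*$ is a group homomorphism, $q=c_*(q,\ldots,q)=p\rho(q)$.
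\end{proof}

\begin{lemma}\label{lem:sum}
Every $Z_T$ is a finite abelian subgroup. For every $n$ and every finite list of spheres $T_1,\ldots,T_m$, there is a based simplicial map $\mu_n\colon X^n\to X$ that induces $(z_1,\ldots,z_n)\mapsto z_1+\dots+z_n$ on each $Z_{T_j}$.
\end{lemma}
\begin{proof}
Let $Q\subseteq Z_T$ be an inclusion-maximal cube with generators $a_i$, let $C$ pin $Q$, and let $f\in\Pol(\B,C)$ be $n$-ary. The set $f_*(Q^n)$ is a cube, generated by the commuting elements $f_*(0,\ldots,a_i,\ldots,0)$. It contains $Q$, so it equals $Q$. Thus $Q$ is closed under $\Pol(\B,C)$.

Let $z_1,\ldots,z_m\in Z_T$ be distinct. By Lemma~\ref{lem:cube}, each cube $\{0,z_j\}$ lies in a maximal cube $Q_j$. Pin all $Q_j$ and apply Lemma~\ref{lem:cyclic} with $p\geq m$. The elements $\rho(z_j)$ are distinct, since $p\rho(z_j)=z_j$. They commute, as they are images of elements of different factors of $\pi_d^p$. Each of their subset sums is a value of $c_*$ on $Z_T$, so they generate a cube. Hence $m\leq N$, and $Z_T$ is finite.

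We can now apply Lemma~\ref{lem:cyclic} to $Z_T$ itself. The map $\rho\colon Z_T\to Z_T$ is injective, hence bijective, and
\[\rho(z)+\rho(z')=c_*(z,z',0,\ldots,0)=\rho(z')+\rho(z)\]
lies in $Z_T$. So $Z_T$ is a finite abelian subgroup.

Finally, apply Lemma~\ref{lem:cyclic} to $Z_{T_1},\ldots,Z_{T_m}$, with a large prime $p\geq n$ that is $1$ modulo their orders. Such primes exist by Dirichlet's theorem. Then $\rho$ is the identity, and we set $\mu_n(x_1,\ldots,x_n)=c(x_1,\ldots,x_n,x_0,\ldots,x_0)$.
\end{proof}

\begin{corollary}\label{cor:simple}
Every $\pi_d$ is an abelian torsion group in which all $G$-orbits are finite. The action of $\pi_1$ on $\pi_d$ is trivial.
\end{corollary}
\begin{proof}
Any two elements lie in a common $Z_T$, which is a $G$-invariant finite abelian group. Given $\gamma\in\pi_1$ and $z\in\pi_d$, choose $\mu=\mu_2$ for spheres representing both. By naturality of the action,
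$\gamma\cdot z=\mu_*(\gamma,0)\cdot\mu_*(0,z)=\mu_*\big((\gamma,0)\cdot(0,z)\big)=\mu_*(0,z)=z$.
\end{proof}

\subsection{Finiteness of the Homotopy Groups}

We use Serre's form of the Hurewicz theorem~\cite{serre}; see~\cite[Chapter~1]{SSAT}.

\begin{theorem}[Serre]\label{thm:serre}
Let $Y$ be a connected space on all of whose homotopy groups $\pi_1(Y)$ acts trivially. If $\pi_j(Y)$ is finite for $1\leq j<d$, then $H_j(Y)$ is finite for $1\leq j<d$, and the Hurewicz map $h\colon\pi_d(Y)\to H_d(Y)$ has finite kernel and finite cokernel.
\end{theorem}

\begin{lemma}\label{lem:finite}
The groups $\pi_d$ and $H_d(X)$ are finite for all $d\geq1$.
\end{lemma}
\begin{proof}
We use induction on $d$. By Theorem~\ref{thm:serre} and Corollary~\ref{cor:simple}, $H_d(X)$ is a torsion group, and it suffices to show that it is finitely generated. We work with augmented integral chains and their $\ell^1$-norm. Chains of given dimension and bounded norm fall into finitely many $G$-orbits. In particular, boundaries of bounded norm have fillings of bounded norm.

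We claim that for $j\leq d$, the $j$-cycles of bounded norm represent only finitely many reduced homology classes. This is clear for $j<d$. For $j=d$, we must show that each $a\in H_d(X)$ has a finite orbit. A subgroup $G'$ of finite index in $G$ acts trivially on the cokernel of $h$. So the elements $\alpha a-a$ with $\alpha\in G'$ lie in the image of $h$, where all $G$-orbits are finite. They lie in finitely many $G$-orbits, since they are represented by cycles of bounded norm. Hence $G'a$ is finite, and so is $Ga$.

We now construct homomorphisms $s\colon C_j(X)\to C_{j+1}(X)$ and $e\colon C_j(X)\to C_j(X)$ for $-1\leq j\leq d$, such that
\[\partial s+s\partial=\mathrm{id}-e,\]
the chains $s(\sigma)$ have bounded norm, and $e(\sigma)$ takes only finitely many values as $\sigma$ ranges over the simplices. We start with $s(\emptyset)=x_0$ and $e(\emptyset)=0$. For a $j$-simplex $\sigma$, put $y_\sigma=\sigma-s\partial\sigma$. These chains have bounded norm, and $\partial y_\sigma=e(\partial\sigma)$ takes finitely many values. By the claim, the $y_\sigma$ fall into finitely many classes modulo boundaries. Fix one of them in each class, let $e(\sigma)$ be the one fixed in the class of $y_\sigma$, and let $s(\sigma)$ be a bounded filling of $y_\sigma-e(\sigma)$.

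Every $d$-cycle $z$ is now homologous to $e(z)$, which is a cycle in a fixed finitely generated group of chains. So $H_d(X)$ is finitely generated.
\end{proof}

\subsection{Absence of High-Dimensional Homotopy}

Let $\Fr(A)$ be the free group on a set $A$. If $A$ consists of simplicial maps $S\to T$ between oriented $d$-spheres, then the degree extends to a homomorphism $\deg\colon\Fr(A)\to\Z$. For $J\subseteq V(S)$, restricting every letter to $J$ gives a homomorphism $w\mapsto w|_J$ from $\Fr(A)$ to $\Fr(V(T)^J)$. The following lemma says that $d$ vertices cannot see the degree. Its proof is given in Section~\ref{sec:word}.

\begin{lemma}\label{lem:word}
Let $T$ be a triangulated $d$-sphere, and let $1\leq k\leq d$. There are a triangulated $d$-sphere $S$ and a word $w\in\Fr(A)$, where $A$ is the set of simplicial maps $S\to T$, such that $\deg w=1$ and $w|_J=1$ whenever $|J|\leq k$.
\end{lemma}

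Polymorphisms cannot evaluate inverse letters. To remove them, we use standard facts about the set $\beta\Sigma$ of ultrafilters on a semigroup $\Sigma$~\cite[Chapters~1--4]{HS}.

\begin{fact}\label{fact:beta}
The set $\beta\Sigma$ is a semigroup containing $\Sigma$. Pushing ultrafilters forward along a homomorphism $\Sigma\to\Sigma'$ is a homomorphism $\beta\Sigma\to\beta\Sigma'$. There is an idempotent $u\in\beta\Sigma$ such that $u(\beta\Sigma)u$ is a group with identity $u$.
\end{fact}

\begin{lemma}\label{lem:vanish}
For all $d\geq k$, we have $\pi_d=0$.
\end{lemma}
\begin{proof}
Suppose that a based simplicial map $\varphi\colon T\to X$ represents an element $z\in\pi_d$ of order $q\geq2$. Take $S$, $A$ and $w$ from Lemma~\ref{lem:word}, and fix maps $\mu_1,\mu_2,\ldots$ for $T$ as in Lemma~\ref{lem:sum}. Let $\Sigma$ be the free semigroup on $A$. Each $v=g_1\cdots g_n\in\Sigma$ defines a simplicial map
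\[\Theta(v):=\mu_n(\varphi g_1,\ldots,\varphi g_n)\colon S\to X.\]
It is freely homotopic to a representative of $(\deg v)z$. So it is null-homotopic if and only if $q$ divides $\deg v$.

Take $u$ from Fact~\ref{fact:beta}, and let $u'$ be the image of $w$ under the homomorphism $\Fr(A)\to u(\beta\Sigma)u$ given by $g\mapsto ugu$. The homomorphism $\deg\colon\Sigma\to\Z_q$ pushes the idempotent $u$ to $0$, and hence $u'$ to $\deg w=1$.

Now let $|J|\leq k$, and push forward along $v\mapsto v|_J$. The group $u(\beta\Sigma)u$ is mapped onto a group, and the image of $ugu$ depends only on $g|_J$. The resulting homomorphism on $\Fr(A)$ thus factors through restriction to $J$. Since $w|_J=1$, the ultrafilters $u$ and $u'$ have the same image.

The colour of $\Theta(v)$ on a $k$-tuple over $J$ is a function of $v|_J$ with finitely many values. It therefore has the same limit along $u$ and along $u'$. There are only finitely many $k$-tuples over $V(S)$. So we find $v,v'\in\Sigma$ with $\deg v\equiv0$ and $\deg v'\equiv1\pmod q$, such that $\Theta(v)$ and $\Theta(v')$ have the same colours on all $k$-tuples. By~\eqref{eq:det}, an element of $G$ maps $\Theta(v)$ to $\Theta(v')$. This is impossible, as only the former is null-homotopic.
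\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. By Lemmas~\ref{lem:finite} and~\ref{lem:vanish}, it remains to show that $X$ is an H-space. Only finitely many $\pi_d$ are non-zero, and each equals some $Z_T$. So there is one map $\mu_2$ that induces addition on all of them. By Whitehead's theorem, $\mu_2(\cdot,x_0)$ and $\mu_2(x_0,\cdot)$ have based homotopy inverses $a$ and $b$. Then $(x,y)\mapsto\mu_2(a(x),b(y))$ is a multiplication with homotopy unit $x_0$.

\subsubsection{Proof of Lemma~\ref{lem:word}}\label{sec:word}

For a simplicial complex $L$, let $L_\bullet$ be the simplicial set of all tuples of vertices, with repetitions allowed, that span a simplex. Its realization is naturally homotopy equivalent to $L$. Here and in Section~\ref{sec:real} we use the following standard properties of Kan complexes~\cite[Chapter~I]{GJ}.

\begin{fact}\label{fact:kan}
Every simplicial group is a Kan complex. A map from a simplicial subset to a Kan complex extends simplicially whenever its realization extends continuously, and the extension can be chosen in the same relative homotopy class.
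\end{fact}

For a finite set $J$, let $T_J$ be the set of maps $J\to V(T)$ whose image is a simplex, where $T_\emptyset$ is a single point. The inclusion of the $(d-1)$-skeleton of $T_\bullet$ into $T_\bullet$ is null-homotopic. By Fact~\ref{fact:kan}, its inclusion into the simplicial group $\Fr(T_\bullet)$ extends to the cone over this skeleton. This means the following. For every linearly ordered set $J$ with $0\leq|J|\leq d$ and every $\tau\in T_J$, there is a word $s(\tau)\in\Fr(T_{J\cup\{*\}})$ such that
\begin{equation}\label{eq:cone}
s(\tau)|_J=\tau\qquad\text{and}\qquad s(\tau)|_{J'\cup\{*\}}=s(\tau|_{J'})\quad\text{for all }J'\subseteq J.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Distances are measured in $1$-skeleta. Let $\delta$ be the diameter of $T$, and fix a vertex $t_0$. For each vertex $a$ of $T$, fix a walk $\gamma_a\colon\mathbb N\to V(T)$, which may pause, with $\gamma_a(0)=\gamma_a(1)=a$ and $\gamma_a(i)=t_0$ for $i\geq\delta+1$. Put $r_k=1$ and $r_{j-1}=k(2\delta+3)r_j$.

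Call a map $V(S)\to V(T)$ \emph{$r$-slow} if it sends every set of diameter at most $r$ to a simplex. Let $S$ be a very fine subdivision of $T$, and let $g$ send each vertex of $S$ to a vertex of $T$ with largest barycentric coordinate. Then $g$ is $r_0$-slow, and it has degree one, being a simplicial approximation of the identity. Order $V(S)$ linearly.

We construct words $w_0,\ldots,w_k$ of degree one, such that the letters of $w_j$ are $r_j$-slow and $w_j|_J=1$ for $|J|\leq j$. Let $w_0$ be $g$ times the inverse of a constant map. Suppose that $w_{j-1}$ is given, and write $r=r_j$. For each $J\subseteq V(S)$ of size $j$, we will find a word $v_J$ in $r$-slow maps with
\begin{equation}\label{eq:corr}
v_J|_J=w_{j-1}|_J,\qquad v_J|_{V(S)\setminus\{x\}}=1\ \text{ for all }x\in J,\qquad\deg v_J=0.
\end{equation}
Then $w_j:=w_{j-1}\prod_{|J|=j}v_J^{-1}$ is as required. Indeed, a set $J'$ of size at most $j$ misses a point of every $J\neq J'$, so $v_J|_{J'}=1$ for all these $J$.

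Fix $J$. Join two of its points if their distance is at most $(2\delta+3)r$, and call the connected components \emph{clusters}. Every cluster $\kappa$ has diameter at most $r_{j-1}$, so $w_{j-1}|_J$ is a word over the alphabet $\prod_\kappa T_\kappa$. We give each cluster a new coordinate $*_\kappa$. For one cluster after the other, we apply the homomorphism that replaces the factor $\tau_\kappa$ of a letter by the word $s(\tau_\kappa)$, copying the other factors into each new letter. This is possible since $|\kappa|\leq k\leq d$. The result is a word $\tilde v$ over $\prod_\kappa T_{\kappa\cup\{*_\kappa\}}$.

By the first identity in~\eqref{eq:cone}, $\tilde v|_J=w_{j-1}|_J$. By the second, the substitutions commute with deleting a coordinate $x\in J$. Deleting $x$ from $\tilde v$ thus gives a homomorphic image of $w_{j-1}|_{J\setminus\{x\}}$, which is trivial.

Finally, we obtain $v_J$ from $\tilde v$ by replacing each letter $\tau$ with the map $\hat\tau\colon V(S)\to V(T)$,
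\[
\hat\tau(y)=
\begin{cases}
\tau(y)&\text{if }y\in J,\\
\gamma_{\tau(*_\kappa)}\big(\lceil\dist(y,\kappa)/r\rceil\big)&\text{if }1\leq\dist(y,\kappa)\leq(\delta+1)r\text{ for a cluster }\kappa,\\
t_0&\text{otherwise.}
\end{cases}
\]
The coordinate $x\in J$ of $\tau$ only affects $\hat\tau(x)$, so the first two conditions in~\eqref{eq:corr} hold.

The map $\hat\tau$ is $r$-slow. A set $Y$ of diameter at most $r$ meets the $(\delta+1)r$-neighbourhood of at most one cluster $\kappa$. If $Y$ meets $\kappa$ itself, then $\hat\tau(Y)$ lies in the simplex $\tau(\kappa\cup\{*_\kappa\})$. Otherwise, $\hat\tau(Y)$ consists of at most two consecutive vertices of a walk.

The map $\hat\tau$ also has degree zero. By the same case distinction, changing its values on every $\kappa$ to $\tau(*_\kappa)$ gives a contiguous, hence homotopic, map. That map factors through a tree, which consists of one path for each cluster, glued at their ends over $t_0$. Thus $\deg v_J=0$.
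\end{proof}

\subsection{Consequences for Complexity}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
For the first part, let $z$ be a cycle of positive dimension in $K(\Sat(\Phi))$ that is not a rational boundary. Expand $\A$ by the constants of $\Phi$ and the coordinates of the vertices of $z$. The expansion $\A'$ is again a reduct of a homogeneous structure: add to the original one the singleton relations, and the relations obtained by substituting the constants. Let $\B$ be the core of $\A'$, with homomorphisms $h\colon\A'\to\B$ and $g\colon\B\to\A'$. These induce simplicial maps between the complexes of $\Phi$ over $\A'$ and over $\B$, and $gh(z)=z$. So $h(z)$ is not a rational boundary. By Fact~\ref{fact:core} and Theorem~\ref{thm:main}, $\B$ is not tame, and $\CSP(\A')=\CSP(\B)$ is $\NP$-hard.

For the second part, some $\pi_d$ is non-zero by Whitehead's theorem. Let $C$ pin this finite group. Then $f\mapsto f_*$ is a continuous clone homomorphism from $\Pol(\B,C)$ to the polymorphism clone of the structure on $\pi_d$ given by the graph of addition and all singletons. For a finite target, such a homomorphism yields a pp-interpretation in $\B$ with constants from $C$~\cite{birkhoff}.
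\end{proof}

\section{Realizing All Remaining Homotopy Types}\label{sec:real}

We now prove Theorem~\ref{thm:real}. Let $M$ be a minimal Kan complex with the homotopy type of $P$; see~\cite[Section~I.10]{GJ}. It has one vertex, and its $n$-simplices with a given fillable boundary are in bijection with $\pi_n(P)$. Hence every $M_n$ is finite, an $n$-simplex is determined by its boundary for $n\geq k$, and every map $\partial\Delta^n\to M$ can be filled for $n\geq k+1$.

Represent the multiplication of $P$ by a simplicial map $(x,y)\mapsto xy$ on $M$. The maps $(x,y)\mapsto(xy,y)$ and $(x,y)\mapsto(x,xy)$ induce isomorphisms on the homotopy groups of the minimal Kan complex $M\times M$, so they are automorphisms. Thus $M$ is a simplicial quasigroup. The usual term $m(x,y,z)=(x/(y\backslash y))(y\backslash z)$ is a simplicial map $M^3\to M$ satisfying the Mal'tsev identities
\[m(x,x,y)=m(y,x,x)=y.\]

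Let $L$ be a simplicial complex. A simplicial map $L_\bullet\to M$ is determined by its values on $k$-tuples. We call a partial labelling $\lambda$ of $k$-tuples by $M_{k-1}$ \emph{coherent on $L$} if it is defined on all $k$-tuples in $L_\bullet$ and agrees there with such a map. By the filling property, $\lambda$ is coherent on $L$ as soon as it is coherent on every simplex with at most $k+1$ vertices.

Consider bipartite graphs with vertex set $V=V^-\sqcup V^+$ and edge set $E\subseteq V^-\times V^+$. A \emph{biclique} is a set $A^-\cup A^+$ with non-empty finite $A^\pm\subseteq V^\pm$ and $A^-\times A^+\subseteq E$. Let $N(V)$ be the simplicial complex of all subsets of bicliques.

\begin{definition}[Coherent graphs]
The class $\mathcal K$ consists of the finite bipartite graphs $V$ with a partial labelling $\lambda\colon V^k\rightharpoonup M_{k-1}$ that is coherent on $N(V)$. The relations are $V^-$, $V^+$, $E$, the complement of $E$, $\neq$, the sets $\lambda^{-1}(a)$ for $a\in M_{k-1}$, and the set $U$ of unlabelled $k$-tuples.
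\end{definition}

We use the following observation, also with the two sides exchanged.

\begin{fact}\label{fact:collapse}
Let $L$ be a finite complex on $V^-\sqcup V^+$. Suppose that for every non-empty simplex $A^-\subseteq V^-$, the sets $A^+\subseteq V^+$ with $A^-\cup A^+\in L$ are exactly the subsets of one non-empty set. Then $L$ collapses to its subcomplex induced on $V^+$.
\end{fact}
\begin{proof}
An inclusion-maximal $A^-$ is a free face. Remove all simplices that contain it, and repeat.
\end{proof}

\begin{lemma}
The class $\mathcal K$ is the class of finite substructures of a finitely bounded homogeneous core~$\B$.
\end{lemma}
\begin{proof}
The class is closed under substructures. A failure of coherence is witnessed by at most $k+1$ vertices, and one more to complete the biclique. So $\mathcal K$ is described by finitely many forbidden substructures.

By Fra\"iss\'e's theorem, we need amalgamation. It suffices to amalgamate $V_1=V_0\cup\{x\}$ and $V_2=V_0\cup\{x'\}$ over $V_0$ without identifying $x$ and $x'$. Let $V$ be their union, with no new edges. The labels define a simplicial map to $M$ on $N(V_1)\cup N(V_2)$. If no biclique contains both $x$ and $x'$, we are done. Otherwise they lie on the same side, say $V^-$. Let $\Lambda$ be the link of the simplex $\{x,x'\}$ in $N(V)$. By Fact~\ref{fact:collapse}, it collapses to the simplex of common neighbours of $x$ and $x'$, so it is contractible.

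The complex $N(V)$ arises from $N(V_1)\cup N(V_2)$ by attaching the join $\{x,x'\}*\Lambda$ along the suspension of $\Lambda$. Both are contractible, so the map to $M$ extends to $N(V)$ by Fact~\ref{fact:kan}. We label the new tuples of $N(V)$ by this extension, and leave the other new tuples unlabelled.

In the Fra\"iss\'e limit $\B$, endomorphisms are injective and preserve the complements of all relations. So they are embeddings, and $\B$ is a core by homogeneity.
\end{proof}

\begin{lemma}
The core $\B$ is tame, and $\CSP(\B)$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
Make $B^6$ a bipartite graph with negative side $(B^-)^6$ and coordinatewise edges. Label a $k$-tuple with components $t_1,\ldots,t_6\in B^k$ by $m(\lambda t_1,\lambda t_3,\lambda t_5)$ if all six components are labelled, and leave it unlabelled otherwise. Bicliques project to bicliques and $m$ is simplicial, so this labelling is coherent. The structure therefore has an embedding $s$ into $\B$. As $m$ is idempotent, $s$ preserves all relations and is a polymorphism.

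The maps sending $(x,y,z)$ to $s(x,y,x,z,y,z)$ and to $s(y,x,z,x,z,y)$ are embeddings of the same structure on $B^3$. Indeed, in both cases a $k$-tuple is labelled exactly if its three components are, and then by the label of its $y$-component. By compactness, we can amalgamate two copies of $\B$ over this structure, and the amalgam embeds into $\B$. This yields $\alpha$ and $\beta$ as in Theorem~\ref{thm:BP}.

Given an instance, first contract its equality constraints. Make the variables a bipartite graph $V$ with exactly the edges demanded by the instance, putting a variable into $V^+$ if its side is not prescribed. Reject if there is a constraint $x\neq x$, if conflicting sides, edges or labels are demanded, or if a tuple constrained by $U$ spans a simplex of $N(V)$. Otherwise, accept exactly if there is a labelling that is coherent on $N(V)$ and takes the demanded values. This is necessary, since a solution maps $N(V)$ simplicially to $N(B)$. It is sufficient, since the labelling gives a member of $\mathcal K$ in which all constraints hold.

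Finding the labelling is a CSP on the finite domain $M_{k-1}$. It has one variable for each $k$-tuple, singleton constraints, and one coherence constraint for each simplex with at most $k+1$ vertices. All these constraints are preserved by the Mal'tsev operation $m$. The algorithm of Bulatov and Dalmau~\cite{BD} thus solves it in polynomial time.
\end{proof}

\begin{lemma}
We have $I(E)\simeq P$.
\end{lemma}
\begin{proof}
Let $D(V)$ be the subcomplex of $N(V)$ induced on $V^-$. Its simplices are the sets with a common neighbour. For finite $V\subseteq B$, the first projection $I(E\cap V^2)\to D(V)$ is a surjection of compact polyhedra whose fibres are simplices, hence a homotopy equivalence~\cite{smale}. Passing to the union, $I(E)\simeq D(B)$. It remains to show that $\lambda\colon D(B)_\bullet\to M$ is a weak equivalence.

We first prove an extension property. Let $V_0\subseteq B$ be finite. Let $L$ be a finite complex that contains $D(V_0)$ as an induced subcomplex and has no other vertices in $V_0$. Let $\ell\colon L_\bullet\to M$ agree with $\lambda$ on $D(V_0)$. We claim that there is a simplicial map $L\to D(B)$ that fixes $D(V_0)$ and pulls $\lambda$ back to $\ell$.

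Extend $V_0$ to a graph $V$ by adding the new vertices of $L$ to the negative side and, for each non-empty simplex $\sigma$ of $L$, a positive vertex with neighbourhood $\sigma$. Then $D(V)=L$, and the subcomplex of $N(V)$ induced on $V_0$ is $N(V_0)$. By Fact~\ref{fact:collapse}, both $L\cup N(V_0)$ and $N(V)$ collapse to $L$. So $\ell\cup\lambda$ extends to $N(V)$. This makes $V$ an extension of $V_0$ in $\mathcal K$, and embedding it into $\B$ over $V_0$ proves the claim.

Every element of $\pi_n(M)$ can be represented by a map $\ell$ on a triangulated wedge $L=D(V_0)\vee S^n$, by Fact~\ref{fact:kan}. So $\lambda$ is surjective on homotopy groups. Conversely, suppose that a simplicial $n$-sphere in $D(B)$, with $n\geq0$, becomes null-homotopic in $M$. It lies in some $D(V_0)$. Let $L$ be its mapping cone, triangulated so that $D(V_0)$ is an induced subcomplex. Then $\lambda$ extends to $L$, and by the claim the sphere is null-homotopic in $D(B)$. So $D(B)$ is connected and $\lambda$ is injective on homotopy groups.
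\end{proof}

The three lemmas together prove Theorem~\ref{thm:real}.

\begin{thebibliography}{99}
\small
\bibitem{equations} L. Barto, M. Kompatscher, M. Ol\v{s}\'ak, T. V. Pham, and M. Pinsker. Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures. \emph{J. Math. Log.} 19, 2019.
\bibitem{cyclic} L. Barto and M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8, 2012.
\bibitem{BP} L. Barto and M. Pinsker. Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems). \emph{SIAM J. Comput.} 49, 2020.
\bibitem{book} M. Bodirsky. \emph{Complexity of Infinite-Domain Constraint Satisfaction}. Cambridge University Press, 2021.
\bibitem{temporal} M. Bodirsky and J. K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM} 57, 2010.
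\bibitem{graphsat} M. Bodirsky and M. Pinsker. Schaefer's theorem for graphs. \emph{J. ACM} 62, 2015.
\bibitem{birkhoff} M. Bodirsky and M. Pinsker. Topological Birkhoff. \emph{Trans. Amer. Math. Soc.} 367, 2015.
\bibitem{bulatov} A. Bulatov. A dichotomy theorem for nonuniform CSPs. \emph{FOCS}, 2017.
\bibitem{BD} A. Bulatov and V. Dalmau. A simple algorithm for Mal'tsev constraints. \emph{SIAM J. Comput.} 36, 2006.
\bibitem{CFL} A. Chandra, M. Furst, and R. Lipton. Multi-party protocols. \emph{STOC}, 1983.
\bibitem{GJ} P. Goerss and J. Jardine. \emph{Simplicial Homotopy Theory}. Birkh\"auser, 1999.
\bibitem{HJ} A. Hales and R. Jewett. Regularity and positional games. \emph{Trans. Amer. Math. Soc.} 106, 1963.
\bibitem{hatcher} A. Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{SSAT} A. Hatcher. \emph{Spectral Sequences in Algebraic Topology}. Online notes.
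\bibitem{HS} N. Hindman and D. Strauss. \emph{Algebra in the Stone--\v{C}ech Compactification}. De Gruyter, 2nd edition, 2012.
\bibitem{LZ} B. Larose and L. Z\'adori. Finite posets and topological spaces in locally finite varieties. \emph{Algebra Universalis} 52, 2005.
\bibitem{macpherson} D. Macpherson. Interpreting groups in $\omega$-categorical structures. \emph{J. Symbolic Logic} 56, 1991.
\bibitem{meyer} S. Meyer. A dichotomy for finite abstract simplicial complexes. arXiv:2408.08199, 2024.
\bibitem{MO} S. Meyer and J. Opr\v{s}al. A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy. \emph{SODA}, 2025. arXiv:2409.12627.
\bibitem{mnev} N. Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. \emph{Lecture Notes in Math.} 1346, 1988.
\bibitem{SW} P. Schnider and S. Weber. A topological version of Schaefer's dichotomy theorem. \emph{SoCG}, 2024. Numbering follows arXiv:2307.03446.
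\bibitem{serre} J.-P. Serre. Groupes d'homotopie et classes de groupes ab\'eliens. \emph{Ann. of Math.} 58, 1953.
\bibitem{smale} S. Smale. A Vietoris mapping theorem for homotopy. \emph{Proc. Amer. Math. Soc.} 8, 1957.
\bibitem{taylor} W. Taylor. Varieties obeying homotopy laws. \emph{Canad. J. Math.} 29, 1977.
\bibitem{zhuk} D. Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67, 2020.
\end{thebibliography}

\end{document}
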